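\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Erg}{Erg}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}

\begin{document}

\begin{abstract}
We show that a Borel cocycle has a finite quotient with an injective Borel compression if and only if neither its powers with exponents in $(0,1]$ nor its truncations have an invariant Borel probability measure. We also answer a question of Miller by showing that finite-to-one compressions of finite quotients characterize the lack of such a measure for the cocycle itself. Bounded-to-one compressions do not.
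\end{abstract}

\title[Injective compressions of cocycles]{On the existence of injective compressions of Borel cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $E$ be a countable Borel equivalence relation on a standard Borel space $X$. By a theorem of Nadkarni, in the generality noted by Becker-Kechris, $E$ lacks an invariant Borel probability measure precisely when some Borel injection moves every $E$-class properly into itself (see \cite{Nad} and \cite[Theorem 4.3.1]{BK}). Dougherty-Jackson-Kechris observed that such an injection exists precisely when $E$ has a Borel subequivalence relation that is \emph{aperiodic}, meaning that its classes are infinite, and \emph{smooth}, meaning that it has a Borel transversal (see \cite[Proposition 2.5]{DJK}). We are concerned with the form that these results take for quasi-invariant measures.

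Let $\rho \colon E \to (0,\infty)$ be a Borel \emph{cocycle}, so that $\rho(x,z) = \rho(x,y)\rho(y,z)$. An \emph{$E$-map} is a function whose graph lies in $E$. A Borel measure $\mu$ is \emph{$\rho$-invariant} if $\mu(T(B)) = \int_B \rho(T(x),x) \, d\mu(x)$ whenever $B$ is Borel and the Borel automorphism $T$ is an $E$-map. For $S, S' \subseteq [x]_E$, with $S'$ finite and non-empty, put $|S|_x^\rho = \sum_{y \in S} \rho(y,x)$ and $|S|_{S'}^\rho = |S|_x^\rho / |S'|_x^\rho$. We call $S$ \emph{$\rho$-infinite} if $|S|_x^\rho = \infty$. A \emph{compression} of $\rho$ is an $E$-map $\phi \colon X \to X$ such that $|\phi^{-1}(x)|_x^\rho \le 1$ everywhere, with strict inequality somewhere in each class.

Given a Borel subequivalence relation $F$ of $E$ with finite classes, the formula $(\rho/F)([x]_F,[y]_F) = |[x]_F|^\rho_{[y]_F}$ defines a cocycle on $E/F$, which we call a \emph{finite quotient} of $\rho$. A Borel compression of $\rho/F$ lifts to a Borel \emph{compression of $\rho$ over $F$}. This is an $E$-map $\phi \colon X \to X$, not required to respect $F$, such that $|\phi^{-1}([x]_F)|^\rho_{[x]_F} \le 1$ everywhere, with strict inequality somewhere in each $E$-class.

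Following an earlier characterization in \cite{Mil08}, Miller proved that $\rho$ has no invariant Borel probability measure if and only if it has a finite-to-one Borel compression over some such $F$ (see \cite[Theorem 2]{Mil20}). He obtained a finite-to-one Borel compression of a finite quotient when $\rho$ is a \emph{Borel coboundary}, that is, when $\rho(x,y) = f(x)/f(y)$ for a Borel \emph{potential} $f \colon X \to (0,\infty)$, and left open whether this is always possible. He also showed that \emph{injective} compressions of finite quotients satisfy the analog of the Dougherty-Jackson-Kechris observation, and gave a coboundary with neither such a compression nor an invariant Borel probability measure (see \cite[Propositions 1.11 and 2.1]{Mil20}). So there are further obstructions to injectivity. Here we find all of them.

In \S\ref{small}, we study a $\sigma$-ideal of sets that can be discarded in our constructions. In \S\ref{allocations}, we introduce a fractional counterpart of compressions and show how to round it. The rounding reduces Miller's question to the case of coboundaries, and thereby answers it.

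\begin{introtheorem} \label{intro:finite}
For every Borel cocycle $\rho \colon E \to (0,\infty)$, precisely one of the following is true:
\begin{enumerate}
\item Some finite quotient of $\rho$ has a finite-to-one Borel compression.
\item The cocycle $\rho$ has an invariant Borel probability measure.
\end{enumerate}
\end{introtheorem}

In \S\ref{maharam}, we build the fractional objects needed for injectivity, and show that the construction can fail only in the presence of certain invariant measures on the Maharam extension. These measures come from powers of $\rho$ and from one other family of cocycles. A \emph{truncation} of $\rho$ is a cocycle of the form
\[
(x,y) \mapsto \frac{\min(f(x),1)}{\min(f(y),1)}
\]
on $E \res Y$, where $Y$ is an $E$-invariant Borel set and $f$ is a Borel potential for the restriction of $\rho$ to $E \res Y$. In \S\ref{injective}, we deduce our main result.

\begin{introtheorem} \label{intro:injective}
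For every Borel cocycle $\rho \colon E \to (0,\infty)$, precisely one of the following is true:
\begin{enumerate}
\item Some finite quotient of $\rho$ has an injective Borel compression.
\item Some power $\rho^s$ with $0 < s \le 1$, or some truncation of $\rho$, has an invariant Borel probability measure.
\end{enumerate}
\end{introtheorem}

If $s = 0$ is allowed as well, then condition (2) becomes the exact obstruction to a smooth Borel subequivalence relation with $\rho$-infinite classes (Theorem \ref{smoothsub}). We also show that condition (2) is equivalent to the existence of a non-zero \emph{random} finite measure that is $\rho$-invariant in law (Theorem \ref{random}). Passing from finite-to-one maps to injections therefore corresponds exactly to passing from measures to random measures.

In \S\ref{examples}, we show that none of the obstructions in Theorem \ref{intro:injective} can be omitted, and that Theorem \ref{intro:finite} fails with bounded-to-one in place of finite-to-one. We do not characterize the existence of $k$-to-one compressions for $2 \le k < \infty$.

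\section{Small sets} \label{small}

Throughout, $X$, $E$, and $\rho$ are as in the introduction. We write $[A]_E$ for the saturation of $A$, and call $A$ \emph{$E$-complete} if $[A]_E = X$. Points of $X \times n$ inherit equivalence relations and cocycles from their first coordinates. We call $\rho$ \emph{aperiodic} if all $E$-classes are $\rho$-infinite. A set is \emph{lacunary} if $\rho$ is bounded away from $1$ on its pairs of distinct $E$-related points, and $\rho$ is \emph{smooth} if $X$ is a countable union of lacunary Borel sets.

We use the Lusin-Novikov and Feldman-Moore theorems freely (see \cite{KM}). In particular, each Borel set $R \subseteq E$ splits into the graphs of countably many Borel partial injections. Running through them produces a Borel partial injection that is maximal among those with graph in $R$. The same splitting gives the \emph{mass transport principle}: if $\mu$ is $\rho$-invariant and $q \colon E \to [0,\infty)$ is Borel, then
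\[
\int \sum_y q(x,y) \rho(y,x) \, d\mu(x) = \int \sum_x q(x,y) \, d\mu(y).
\]
Moreover, if $g \colon X \to (0,\infty)$ is Borel, then $g\mu$ is invariant for the cocycle $\rho(x,y) g(x)/g(y)$. We also rely on the following known facts.

\begin{itemize}
\item[(F1)] There is no $E$-invariant Borel probability measure if and only if $E$ has an aperiodic smooth Borel subequivalence relation \cite{Nad,BK,DJK}. In this case, $X$ splits into an infinite sequence of Borel transversals of the latter.
\item[(F2)] A Borel compression of a finite quotient of $\rho$ rules out a $\rho$-invariant Borel probability measure. If there is no such measure, then $\rho$ has a Borel compression over a finite Borel subequivalence relation. If, in addition, $\rho$ is a Borel coboundary, then some finite quotient has a finite-to-one Borel compression \cite[Proposition 1.9, Theorems 1 and 2]{Mil20}.
\item[(F3)] The cocycle $\rho$ is smooth if and only if there is an $E$-complete lacunary Borel set. If $\rho$ is smooth and bounded, then $E$ is smooth \cite[\S1]{Mil20}.
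\item[(F4)] Some finite quotient of $\rho$ has an injective Borel compression if and only if $\rho$ is aperiodic and smooth on a Borel subequivalence relation. This is also equivalent to the existence of a partition of $X$ into two $E$-invariant Borel sets, one carrying a smooth Borel subequivalence relation with $\rho$-infinite classes, and the other carrying a Borel automorphism $T$ that is an $E$-map with $\rho(T(x),x) > 1$ everywhere \cite[Proposition 1.11]{Mil20}.
\item[(F5)] Let $\Erg(E)$ be the set of $E$-ergodic $E$-invariant Borel probability measures. If $E$ has an invariant Borel probability measure, then there is a Borel map $x \mapsto \mu_x \in \Erg(E)$ such that $\mu(\{x \mid \mu_x = \mu\}) = 1$ for all $\mu \in \Erg(E)$. This is due to Farrell and Varadarajan (see \cite[Theorem 3.3]{KM}).
\item[(F6)] If $A$ is Borel, then every $(E \res A)$-invariant $\sigma$-finite Borel measure extends to an $E$-invariant one concentrated on $[A]_E$ \cite[Proposition 3.2]{DJK}.
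\end{itemize}

We call a Borel set $A \subseteq X$ \emph{small} if $E \res [A]_E$ has a smooth Borel subequivalence relation with $\rho$-infinite classes. It is enough to find such a relation on a Borel set $B$ with $A \subseteq [B]_E$, since it can be pulled back through a Borel $E$-map retracting $[B]_E$ onto $B$. The small sets are closed under Borel subsets, saturations, and countable unions. To \emph{discard} a set is to restrict everything to the complement of its $E$-saturation.

\begin{proposition} \label{criterion}
Suppose that $A \subseteq X$ is Borel, $n$ is a positive integer, and $(g_k)_{k \in \N}$ are injective Borel partial $E$-maps from $X$ to $X \times n$ with pairwise disjoint ranges. If $\sum_k \rho(g_k(x),x) = \infty$ for all $x \in A$, where undefined terms are omitted, then $A$ is small.
\end{proposition}

\begin{proof}
After splitting $A$ into $n$ pieces, we can assume that there is a single $j < n$ for which the sets $\{y \mid \exists k \ g_k(x) = (y,j)\}$, for $x \in A$, are all $\rho$-infinite. These sets are the classes of a smooth Borel equivalence relation on their union.
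\end{proof}

We call a Borel subequivalence relation $K$ of $E$ \emph{narrow} if $1/2 \le \rho \le 2$ on $K$. The next fact is a standard comparison argument (see \cite{Che} for a systematic treatment).

\begin{proposition} \label{comparison}
Suppose that $K$ is narrow, $A, B \subseteq X$ are Borel, and $n$ is a positive integer.
\begin{enumerate}
\item If $\mu(A) = 0$ for all $\mu \in \Erg(K)$, then $A$ is small.
\item If $\mu(A) = n\mu(B)$ for all $\mu \in \Erg(K)$, then after discarding a small set, there is a bijective Borel $K$-map from $A$ to $B \times n$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), facts (F5) and (F1) give an aperiodic smooth Borel subequivalence relation of $K \res [A]_K$. Its classes are $\rho$-infinite because $K$ is narrow. For (2), take a maximal injective Borel partial $K$-map from $A$ to $B \times n$. It exhausts one of the two sides in each $K$-class. So for every $\mu \in \Erg(K)$, one of the two remainders is null, and then so is the other, as their measures agree. Now apply (1).
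\end{proof}

\begin{proposition} \label{narrow}
After discarding an $E$-invariant Borel set on which $\rho$ is smooth, there is an aperiodic narrow subequivalence relation of $E$.
\end{proposition}

\begin{proof}
Choose $r_n > 1$ with $\prod_n r_n^2 \le 2$, and put $B_0 = X$. Given $B_n$, take a maximal Borel family of disjoint two-element sets $\{x,y\} \subseteq B_n$ with $x \mathrel{E} y$ and $1/r_n < \rho(x,y) < r_n$ (see \cite[Lemma 7.3]{KM}). The unpaired points form a lacunary set, which we discard. Let $B_{n+1}$ be a Borel set containing one point of each pair, and let $\pi_n \colon B_n \to B_{n+1}$ collapse each pair to that point. On what remains at the end, declare two points equivalent if some $\pi_n \circ \cdots \circ \pi_0$ identifies them.
\end{proof}

A \emph{grading} of $\rho$ is a Borel cocycle $d \colon E \to \Z$ whose kernel is narrow and for which $d(y,x) > 0$ implies $\rho(y,x) > 1$. Gradings arise whenever the weights of a set have gaps.

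\begin{proposition} \label{grading}
Suppose that $A \subseteq X$ is an $E$-complete Borel set, $r > 1$, and every $E$-class has a point $x$ for which $\{\rho(a,x) \mid a \in A \cap [x]_E\}$ misses an interval of the form $(t,rt)$, where $t > 0$. Then $\rho$ has a grading. In particular, every smooth cocycle has a grading.
\end{proposition}

\begin{proof}
For $x \in X$, let $C_x$ be the closure of $\{\log \rho(a,x) \mid a \in A \cap [x]_E\}$. Consider the components of $\R \setminus C_x$ of length at least $\log r$. Their finite endpoints form a non-empty locally finite set. Enlarge this set to $Z_x$ by cutting each of its bounded complementary intervals into the least possible number of equal parts of length at most $\log 2$, and each unbounded one into parts of length $\log 2$. The construction is Borel, and $Z_y = Z_x - \log \rho(y,x)$ whenever $x \mathrel{E} y$. Put $d(y,x) = |Z_x \cap (0, \log \rho(y,x)]|$ if $\rho(y,x) \ge 1$, and $d(y,x) = -d(x,y)$ otherwise. The last assertion follows from (F3).
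\end{proof}

\begin{proposition} \label{finiteclasses}
Suppose that $d$ is a grading of $\rho$ with kernel $K$. Then $\rho$ is smooth on the $E$-saturation of the union of the finite $K$-classes.
\end{proposition}

\begin{proof}
Let $A$ be a Borel transversal of the finite $K$-classes. For $x \in A$, the points $a \in A \cap [x]_E$ have distinct integer values $d(a,x)$, and $\rho(a,x)$ increases strictly with $d(a,x)$. Hence the numbers $\rho(a,x)$ with $a \neq x$ are bounded away from $1$. So $A$ is a countable union of lacunary Borel sets, and (F3) applies to the saturation of each.
\end{proof}

\begin{proposition} \label{smoothcase}
Suppose that $\rho$ is aperiodic and smooth, and that $E$ has no invariant Borel probability measure. Then $X$ is small.
\end{proposition}

\begin{proof}
As $\rho$ is aperiodic, we may discard $E$-invariant Borel sets on which $E$ is smooth. Fix a grading $d$. Its kernel $K$ is smooth by (F3), so the union of the infinite $K$-classes is small, and we can assume that $K$ is finite. Order each $E$-class by $d$, breaking ties with a Borel linear order of $X$. Discarding the classes with an endpoint, we can assume that every class has order type $\Z$. The successor map $T$ satisfies $\rho(T^j(x),x) \ge 1/2$ for all $j \ge 0$.

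By (F1), there are injective Borel $E$-maps $\theta_n \colon X \to X$ with disjoint ranges, as well as disjoint $E$-complete Borel sets $Z_{n,k}$, for $n \in \N$ and $k \in \Z$. Discard the classes in which some $Z_{n,k}$ has a last point. Put $A_{n,k} = \{x \mid \theta_n(x) = T^k(x)\}$, and note that the sets
\[
C_{n,k} = (T^k(A_{n,k}) \times \{0\}) \cup (Z_{n,k} \times \{1\})
\]
are pairwise disjoint.

Fix $n$ and $k$. At each point $x$, write an opening bracket if $x \in A_{n,k}$, followed by one closing bracket for each point of $C_{n,k}$ over $x$. On the segment $S = \{x, \ldots, T^j(x)\}$, the closing brackets outnumber the opening ones by at least $|Z_{n,k} \cap S| - |k|$, which tends to infinity with $j$. So the usual pairing of brackets closes every opening bracket. For $x \in A_{n,k}$, let $g_n(x) \in C_{n,k}$ be its partner. Then $\rho(g_n(x),x) \ge 1/2$ for all $n \in \N$ and $x \in X$, and Proposition \ref{criterion} applies.
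\end{proof}

\section{Allocations} \label{allocations}

An \emph{allocation} is a Borel function $p \colon E \to [0,1]$ with $\sum_x p(x,y) \le 1$ for all $y \in X$. One should view $p(x,y)$ as the share of $y$ given to $x$. The \emph{yield} and the \emph{capped yield} of $p$ at $x$ are
\[
\sum_y p(x,y) \rho(y,x) \quad \text{and} \quad \sum_y p(x,y) \min(\rho(y,x),1).
\]
Countable convex combinations of allocations are allocations. Infinite yield will lead to finite-to-one compressions, and infinite capped yield to injective ones.

\begin{proposition} \label{yield}
Suppose that $\rho$ has no invariant Borel probability measure. Then some allocation has infinite yield everywhere.
\end{proposition}

\begin{proof}
By (F2), there is a Borel compression $\phi$ of $\rho$ over some $F$. Define a stochastic matrix on each $E$-class by $P(x,y) = |\{y\}|^\rho_{[y]_F}$ if $y \mathrel{F} \phi(x)$, and $P(x,y) = 0$ otherwise. Then $\sum_x P(x,y)\rho(x,y) = 1 - h(y)$, where $h \ge 0$ and $\{h > 0\}$ is $E$-complete. The functions $u_n(y) = \sum_x P^n(x,y)\rho(x,y)$ satisfy $u_0 = 1$ and
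\[
u_n(y) - u_{n+1}(y) = \sum_x h(x) P^n(x,y) \rho(x,y).
\]
Hence $q(x,y) = h(x) \sum_n P^n(x,y) \rho(x,y)$ is an allocation. Its yield at $x$ is $\sum_n h(x)$, which is infinite when $h(x) > 0$. If $(T_k)_{k \in \N}$ lists a group of Borel automorphisms generating $E$, then $p(x,y) = \sum_k 2^{-k-1} q(T_k(x),y)$ is as required.
\end{proof}

The following rounding result is our main tool.

\begin{proposition} \label{rounding}
Suppose that $p$ is an allocation. After discarding a small set and an $E$-invariant Borel set on which $\rho$ is smooth, there are a narrow subequivalence relation $K$ of $E$, real numbers $r_i > 0$, Borel sets $Q_i \subseteq X$, and injective Borel $E$-maps $\psi_i \colon Q_i \to X$ with pairwise disjoint ranges, for $i \in \N$, such that:
\begin{enumerate}
\item $\rho(\psi_i(x),x) \ge r_i/8$ for all $i \in \N$ and $x \in Q_i$.
\item $\sum_i r_i \mu(Q_i) \ge \frac12 \int \sum_y p(x,y)\rho(y,x) \, d\mu(x)$ for every $K$-invariant $\sigma$-finite Borel measure $\mu$.
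\item $\sum_i \min(r_i,1) 1_{Q_i}(x) = \infty$ whenever the capped yield of $p$ at $x$ is infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat two cases in parallel. In the \emph{graded case}, $\rho$ has a grading $d$, and $K$ is its kernel. By Proposition \ref{finiteclasses}, we can assume that $K$ is aperiodic. In the \emph{general case}, we take $K$ from Proposition \ref{narrow}. Here we may also discard countably many $E$-invariant Borel sets on which $\rho$ has a grading. Indeed, the graded case applies to their union, and the objects obtained on disjoint $E$-invariant sets can be combined.

Expand $p$ in binary, split $E$ into graphs of Borel partial injections, and subdivide further according to the values of $\rho$ and $d$. This gives bijective Borel $E$-maps $\gamma_i \colon D_i \to R_i$, positive integers $n_i$, and numbers $r_i > 0$ with
\[
p(x,y) = \sum_{i \,:\, \gamma_i(x) = y} 1/n_i \quad \text{and} \quad r_i \le \rho(\gamma_i(x),x) < 2r_i.
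\]
In the graded case, $d(\gamma_i(x),x)$ also has a constant value $d_i$. As $p$ is an allocation, $\sum_i 1_{R_i}/n_i \le 1$.

If $\Erg(K)$ is empty, then $X$ is small. Otherwise, apply (F5) to $K$, identify $X$ with a Borel subset of $\R$, and put $\omega(x) = \mu_x((-\infty,x])$. Every $\mu \in \Erg(K)$ is atomless, so $\omega$ is uniformly distributed on $[0,1]$ under $\mu$. Composing $\omega$ with a measure-preserving Borel map $[0,1] \to [0,1]^\N$, we get Borel functions $\omega_i$ that are independent and uniformly distributed under every $\mu \in \Erg(K)$. Put $s_i(x) = \sum_{j < i} \mu_x(R_j)/n_j \le 1$ and
\begin{align*}
Q_i &= \{x \mid \omega_i(x) < \mu_x(D_i)/n_i\}, \\
Y_i &= \{x \mid s_i(x) \le \omega(x) < s_{i+1}(x)\}.
\end{align*}
The sets $Y_i$ are pairwise disjoint. Under each $\mu \in \Erg(K)$, the sets $Q_i$ are independent, $n_i \mu(Q_i) = \mu(D_i)$, and $n_i \mu(Y_i) = \mu(R_i)$.

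If the capped yield is infinite on a $\mu$-positive set, then $\sum_i \min(r_i,1) \mu(Q_i)$ diverges. A series of independent $[0,1]$-valued random variables diverges almost surely when the series of their means does. So the set where (3) fails is null for all $\mu \in \Erg(K)$, and Proposition \ref{comparison} lets us discard it.

By the same proposition, we can assume that there are bijective Borel $K$-maps $Q_i \times n_i \to D_i$ and $R_i \to Y_i \times n_i$. The first of these shows that $n_i\mu(Q_i) = \mu(D_i)$ for every $K$-invariant $\sigma$-finite $\mu$, which gives (2). Composing the two with $\gamma_i$ gives a bijective Borel $E$-map
\[
\theta_i \colon Q_i \times n_i \to Y_i \times n_i \quad \text{with} \quad \rho(\theta_i(z),z) \ge r_i/4.
\]
In the graded case, $d(\theta_i(z),z) = d_i$. It remains to cancel $n_i$ without losing control of $\rho$.

\begin{lemma}
For each $i$, after discarding sets of the permitted kinds, there is an injective Borel $E$-map $\psi_i \colon Q_i \to Y_i$ satisfying {\rm (1)}.
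\end{lemma}

\begin{proof}
Let $\psi$ be an injective Borel partial $E$-map from $Q_i$ to $Y_i$ that is maximal subject to $d(\psi(x),x) = d_i$ in the graded case, and subject to $r_i/8 < \rho(\psi(x),x) < r_i/4$ in the general case. In the graded case, $\psi(x)$ is $K$-related to $\theta_i(x,0)$. So $\rho(\psi(x),x) \ge r_i/8$ in both cases, and we need only dispose of $L = Q_i \setminus \dom \psi$. Consider the partial injection $\tau = (\psi^{-1} \times \mathrm{id}) \circ \theta_i$ of $Q_i \times n_i$, whose range misses $L \times n_i$.

In the graded case, if $x \in L$, then maximality puts every $y \in Y_i \cap [x]_E$ with $d(y,x) = d_i$ in the range of $\psi$. So $\tau$ is defined on $(Q_i \cap [x]_K) \times n_i$ and maps this set into itself.

In the general case, put $L' = Y_i \setminus \ran \psi$. By maximality, $\rho(y,x) \notin (r_i/8, r_i/4)$ for all $E$-related $x \in L$ and $y \in L'$. Proposition \ref{grading} therefore gives a grading on $[L]_E \cap [L']_E$, and we discard this set. Now, if $x \in L$, then $\tau$ is defined on $(Q_i \cap [x]_E) \times n_i$, maps this set into itself, and satisfies $\rho(\tau(z),z) > 1$.

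In either case, the maps $g_k(x) = \tau^k(x,0)$ are injections of $L$ with pairwise disjoint ranges, and $\rho(g_k(x),x) \ge 1/2$. So $L$ is small by Proposition \ref{criterion}.
\end{proof}

Applying the lemma for every $i$ completes the construction.
\end{proof}

\begin{proposition} \label{capped}
Suppose that $E$ has no invariant Borel probability measure and $p$ is an allocation. Then the set $A$ of points at which $p$ has infinite capped yield is small.
\end{proposition}

\begin{proof}
We can assume that $A$ is $E$-complete, so that $\rho$ is aperiodic. By Proposition \ref{smoothcase}, both sets discarded in Proposition \ref{rounding} are small. On the rest of $A$, conditions (1) and (3) allow us to apply Proposition \ref{criterion} to the maps $\psi_i$.
\end{proof}

We can now answer Miller's question.

\begin{proof}[Proof of Theorem \ref{intro:finite}]
The two conditions are incompatible by (F2). Suppose that (2) fails, and fix an allocation with infinite yield everywhere. In particular, $\rho$ is aperiodic. By (F4), condition (1) holds on the sets discarded in Proposition \ref{rounding}, so we can assume that we have $K$, $r_i$, $Q_i$, and $\psi_i$ as there.

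Put $Z = \bigcup_i \psi_i(Q_i)$ and $\pi = \bigcup_i \psi_i^{-1} \colon Z \to X$, and let $K' \subseteq E \res Z$ be the pullback of $K$ through $\pi$. Applying Proposition \ref{rounding}(2) to counting measures on $K$-classes shows that $Z$ is $E$-complete. The function $g(x) = \inf_{y \in [x]_K} \rho(x,y)$ is a potential for $\rho \res K$ with $g \ge 1/2$. So $f(z) = \rho(z,\pi(z)) g(\pi(z))$ is a potential for $\rho \res K'$, and $f \ge r_i/16$ on $\psi_i(Q_i)$.

Suppose that $\nu$ is a $(\rho \res K')$-invariant Borel probability measure, so that $\lambda = \nu/f$ is $K'$-invariant. By (F6), $\lambda$ extends to an invariant measure for the pullback of $K$ to the disjoint union $X \sqcup Z$ through $\mathrm{id} \sqcup \pi$. The restriction $\mu$ of this extension to $X$ is $K$-invariant, and $\mu(Q_i) = \lambda(\psi_i(Q_i))$ for all $i$. In particular $\mu \neq 0$, so Proposition \ref{rounding}(2) gives the absurdity
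\[
1 = \int f \, d\lambda \ge \frac{1}{16} \sum_i r_i \mu(Q_i) = \infty.
\]

Hence there is no such $\nu$, and (F2) provides a finite-to-one Borel compression of a finite quotient of the coboundary $\rho \res K'$. Extend the finite equivalence relation by equality off $Z$, and the compression by the identity.
\end{proof}

\section{The Maharam extension} \label{maharam}

The \emph{Maharam extension} of $\rho$ (see \cite{Mah}) is the countable Borel equivalence relation $\tE$ on $X \times \R$ given by
\[
(x,u) \mathrel{\tE} (y,v) \iff x \mathrel{E} y \text{ and } v - u = \log \rho(y,x).
\]
Let $\calM$ be the set of non-zero $\tE$-ergodic $\tE$-invariant Borel measures that are finite on each of the sets $I_n = X \times [-n,n]$.

\begin{proposition} \label{nomeasure}
Suppose that $\calM$ is empty. Then some allocation has infinite capped yield on an $E$-complete set.
\end{proposition}

\begin{proof}
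Put $I = X \times [0,1]$. For each $n \ge 1$, recursively choose maximal injective Borel partial $\tE$-maps $\alpha_{n,k}$ from $I$ to $I_n \setminus \bigcup_{j < k} \ran \alpha_{n,j}$. Put $W_n = \bigcap_k \dom \alpha_{n,k}$ and $V = I \setminus \bigcup_{n \ge 1} [W_n]_{\tE}$.

Suppose that $\tE \res V$ has an invariant Borel probability measure. By (F5) and (F6), there is then an ergodic $\tE$-invariant measure $m$ concentrated on $[V]_{\tE}$ with $m(I) = m(V) = 1$. Given $n \ge 1$, there is a $k$ for which $I \setminus \dom \alpha_{n,k}$ is $m$-positive, and hence has conull saturation. By maximality, the ranges of $\alpha_{n,0}, \ldots, \alpha_{n,k}$ cover $I_n$ within this saturation, so $m(I_n) \le k+1$. Thus $m \in \calM$, contrary to our hypothesis.

So (F1) gives a Borel set $W_0 \subseteq V$ whose saturation contains $V$, and injective Borel $\tE$-maps $\alpha_{0,k} \colon W_0 \to V$ with disjoint ranges. For $n \in \N$, put
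\[
p_n(x,y) = \frac{1}{2n+2} \sum_k \Leb \{u \in (W_n)_x \mid \alpha_{n,k}(x,u) \in \{y\} \times \R\},
\]
where $(W_n)_x = \{u \mid (x,u) \in W_n\}$. For fixed $y$, the translates by $\log \rho(y,x)$ of the sets being measured are disjoint subsets of $[-n-1,n+1]$ as $x$ and $k$ vary. So $p_n$ is an allocation. Also, $\rho(y,x) \ge e^{-n-2}$ whenever $p_n(x,y) > 0$. The capped yield of $p_n$ is therefore infinite at every $x$ with $\Leb((W_n)_x) > 0$.

For each $z \in X$, the interval $[0,1]$ is covered by countably many translates of the sets $(W_n)_x$ with $n \in \N$ and $x \in [z]_E$, so one of these sets has positive measure. Hence $\sum_n 2^{-n-1} p_n$ is as required.
\end{proof}

Capped yield is gained either from many heavier points or from a large total weight of lighter points. We next try to redirect allocations in each of these directions, by a version of the filling scheme of Chacon-Ornstein (see \cite{CO}). Failure in one direction forces a tail estimate on the measures in $\calM$.

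\begin{proposition} \label{filling}
Suppose that neither $E$ nor $\rho$ has an invariant Borel probability measure. Then there are an $E$-invariant Borel set $Z \subseteq X$ and an allocation with infinite capped yield off $Z$, such that $\int \min(e^u,1) \, dm(x,u) < \infty$ for all $m \in \calM$ concentrated on $Z \times \R$.
\end{proposition}

\begin{proof}
We run one construction for each sign $\epsilon = \pm 1$. If $\epsilon = 1$, let $\sigma$ be the constant cocycle and put $m' = m$ for $m \in \calM$. If $\epsilon = -1$, let $\sigma = \rho$ and put $m' = e^u m$. In both cases, $m'$ is invariant for the lift of $\sigma$ to $\tE$, and is finite on the sets
\[
S[a,b] = \{(x,u) \mid a \le \epsilon u \le b\}.
\]
Put $c = \epsilon \log \rho$, and note that $\sigma(y,x) = \min(\rho(y,x),1)$ whenever $c(y,x) \ge 0$.

Proposition \ref{yield}, applied to $\sigma$, gives an allocation $p$ such that $\sum_y p(x,y)\sigma(y,x) = \infty$ for all $x$. Write $p = p^+ + \sum_{i \in \N} p_i$, where $p^+$ is supported on the pairs with $c(y,x) \ge 0$, and $p_i$ is supported on the graph of a Borel partial injection on which $-k_i \le c(y,x) < 0$ for a constant $k_i$. The functions
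\[
a_i(x) = \sum_y p_i(x,y)\sigma(y,x) \quad \text{and} \quad b_i(y) = \sum_x p_i(x,y)
\]
are bounded. We build Borel functions $q_i \ge 0$, supported on the pairs with $c(y,x) \ge 0$, such that
\begin{equation} \label{constraints}
\sum_y q_i(x,y)\sigma(y,x) \le a_i(x) \quad \text{and} \quad \sum_x q_i(x,y) \le b_i(y) + 2^{-i}.
\end{equation}
Start from $q_i = 0$ and proceed in rounds $j = 0, 1, \ldots$. In round $j$, split $\{(x,y) \in E \mid j \le c(y,x) < j+1\}$ into a sequence of graphs of Borel partial injections. Treat these in turn, raising $q_i$ on each pair of the current graph as far as \eqref{constraints} permits. Distinct pairs of one graph occur in different constraints, so this is well defined.

Let $L_i$ be the set of $x$ at which the first inequality in \eqref{constraints} is strict at the end, and put $Z_\epsilon = \bigcup_i [L_i]_E$. Then $q^\epsilon = (p^+ + \sum_i q_i)/3$ is an allocation with infinite capped yield off $Z_\epsilon$.

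\begin{lemma}
If $m \in \calM$ is concentrated on $Z_\epsilon \times \R$, then $m'$ is finite on $\{(x,u) \mid \epsilon u \ge 0\}$.
\end{lemma}

\begin{proof}
There are $i$ and $t$ for which $(L_i \times \R) \cap S[t,t+1]$ is $m$-positive. By ergodicity, almost every $\tE$-class contains a point $(z,w)$ of this set. Suppose that $(y,v)$ is in the same class and $\epsilon v \ge t+1$. Then $c(y,z) \ge 0$, so the pair $(z,y)$ was treated in round $\lfloor c(y,z) \rfloor$. As $z \in L_i$, the second constraint at $y$ was tight from then on. Therefore $\sum_x q_i(x,y) = b_i(y) + 2^{-i}$, and $q_i(x,y) > 0$ implies that $0 \le c(y,x) < c(y,z) + 1$. For such an $x$, the point $(x,u)$ of the class satisfies $t - 1 \le \epsilon u \le \epsilon v$. Mass transport for $q_i$ now gives
\[
\int_{S[t+1,n]} (b_i + 2^{-i}) \, dm' \le \int_{S[t-1,n]} a_i \, dm'
\]
for all $n > t + 1 + k_i$. On the other hand, mass transport for $p_i$ gives
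\[
\int_{S[t+1+k_i,n]} a_i \, dm' \le \int_{S[t+1,n]} b_i \, dm'.
\]
All of these integrals are finite, so
\[
2^{-i} m'(S[t+1,n]) \le \int_{S[t-1,t+1+k_i]} a_i \, dm'.
\]
The right-hand side is finite and independent of $n$.
\end{proof}

The set $Z = Z_1 \cap Z_{-1}$ and the average of the two allocations $q^\epsilon$ are as required.
\end{proof}

It remains to identify the measures satisfying this integrability condition. The next fact is an instance of the description of locally finite ergodic measures on skew products developed in \cite{ANSS}, \cite{Sar}, and \cite{Rau}. We include the argument in the form that we need.

\begin{proposition} \label{classification}
Suppose that $m \in \calM$ and $\int \min(e^u,1) \, dm(x,u) < \infty$. Then some power $\rho^s$ with $0 < s < 1$, or some truncation of $\rho$, has an invariant Borel probability measure.
\end{proposition}

\begin{proof}
Scale $m$ so that the projection $\nu$ of $\min(e^u,1)m$ to $X$ is a probability measure. Saturations of $\nu$-null sets are $\nu$-null. Let $P$ be the standard Borel space of measures $\eta$ on $\R$ with $\int \min(e^u,1) \, d\eta = 1$, and disintegrate $m = \int \delta_x \times m_x \, d\nu(x)$ with $m_x \in P$. Translation by $t$ followed by normalization defines a Borel action $(t,\eta) \mapsto t \cdot \eta$ of $\R$ on $P$.

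By the invariance of $m$ and the uniqueness of disintegrations, there is a $\nu$-conull $E$-invariant Borel set on which $m_y = (\log \rho(y,x)) \cdot m_x$ whenever $x \mathrel{E} y$. Over this set, the map $(x,u) \mapsto (-u) \cdot m_x$ is $\tE$-invariant, so it has a constant value $\eta$ almost everywhere. Thus, for $\nu$-almost all $x$, we have $m_x = u \cdot \eta$ for $m_x$-almost all $u$. In particular, $m_x$ is concentrated on a coset of the stabilizer $H$ of $\eta$.

If $H$ is trivial, then on a conull $E$-invariant Borel set, $m_x$ is concentrated on a single point $\log f(x)$, and $f$ is a Borel potential for $\rho$ there. The projection $\lambda$ of $m$ to $X$ is $E$-invariant, so $\nu = \min(f,1)\lambda$ is invariant for the corresponding truncation.

Otherwise, fix $h > 0$ in $H$. There is a real number $s$ such that $\eta(B + h) = e^{-sh}\eta(B)$ for all Borel $B \subseteq \R$, and the same identity holds for almost every $m_x$. Hence $m(X \times [nh,(n+1)h))$ is a positive constant multiple of $e^{-snh}$, for $n \in \Z$, and our hypothesis forces $0 < s < 1$. The measure $\mu(B) = \int_{B \times [0,h)} e^{su} \, dm$ is finite and non-zero. As $e^{su}m_x$ is $h$-periodic, it gives the same mass to all intervals of the form $[a,a+h)$. So if the Borel automorphism $T$ is an $E$-map, then the invariance of $m$ gives
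\begin{align*}
\mu(T(B)) &= \int_B \int_{[0,h) - \log \rho(T(x),x)} \rho(T(x),x)^s e^{su} \, dm_x(u) \, d\nu(x) \\
&= \int_B \rho(T(x),x)^s \, d\mu(x).
\end{align*}
Thus $\mu$ is $\rho^s$-invariant.
\end{proof}

\section{Injective compressions} \label{injective}

We first check that powers and truncations really are obstructions. The reason is that concave functions of the weights are subadditive, whereas an injective compression only sees the order of the weights.

\begin{proposition} \label{obstruction}
Suppose that some power $\rho^s$ with $0 < s \le 1$, or some truncation of $\rho$, has an invariant Borel probability measure. Then no finite quotient $\rho/F$ has an injective Borel compression.
\end{proposition}

\begin{proof}
In the case of a power, put $\sigma = \rho^s$ and $g(x) = (|[x]_F|_x^\rho)^s$. In the case of a truncation, restrict to the domain of its potential $f$, let $h(t) = t/(1+t)$, and put
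\[
\sigma(x,y) = \frac{h(f(x))}{h(f(y))} \quad \text{and} \quad g(x) = \frac{h\bigl(\sum_{y \in [x]_F} f(y)\bigr)}{h(f(x))}.
\]
As $h(t) \le \min(t,1)$, there is a $\sigma$-invariant Borel probability measure $\mu$ in both cases. Subadditivity gives $g(x) \le |[x]_F|_x^\sigma$.

Identify $X/F$ with a Borel transversal $A$ of $F$. By mass transport, $0 < \int_A g \, d\mu \le 1$. So the cocycle $\tau(x,y) = \sigma(x,y)g(x)/g(y)$ on $E \res A$ has an invariant Borel probability measure. Since $t^s$ and $h(t)$ are strictly increasing, $\log \tau$ and $\log(\rho/F)$ have the same sign everywhere. An injective Borel compression of $\rho/F$ would therefore be a compression of $\tau$, contradicting (F2).
\end{proof}

\begin{theorem} \label{smoothsub}
For every Borel cocycle $\rho \colon E \to (0,\infty)$, precisely one of the following is true:
\begin{enumerate}
\item Some smooth Borel subequivalence relation of $E$ has only $\rho$-infinite classes.
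\item Some power $\rho^s$ with $0 \le s \le 1$, or some truncation of $\rho$, has an invariant Borel probability measure.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are incompatible by (F1), (F4), and Proposition \ref{obstruction}. Suppose that (2) fails, and take $Z$ from Proposition \ref{filling}. Its complement is small by Proposition \ref{capped}. By Proposition \ref{classification}, no measure in $\calM$ is concentrated on $Z \times \R$. So Propositions \ref{nomeasure} and \ref{capped}, applied on $Z$, show that $Z$ is small too.
\end{proof}

Our main result follows by combining this with one more maximal injection.

\begin{proof}[Proof of Theorem \ref{intro:injective}]
The conditions are incompatible by Proposition \ref{obstruction}. Suppose that (2) fails. Let $\phi$ be an injective Borel partial $E$-map that is maximal subject to $\rho(\phi(x),x) \ge 2$, and put $A = X \setminus \dom \phi$. Off $[A]_E$, the map $\phi$ is already an injective compression of $\rho$. By Theorem \ref{smoothsub} and (F4), it is therefore enough to show that $E \res [A]_E$ has no invariant Borel probability measure.

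Suppose that $\mu$ is such a measure, and put $B = [A]_E \setminus \ran \phi$. Then $\mu(B) = \mu(A) > 0$. By maximality, $\rho(a,b) > 1/2$ for all $E$-related $a \in A$ and $b \in B$. So $f(x) = \inf_{b \in B \cap [x]_E} \rho(x,b)$ is positive on $[B]_E$, and is a Borel potential for $\rho$ there. The measure $\min(f,1)\mu$ on $[B]_E$ is finite, non-zero, and invariant for the corresponding truncation, contradicting the failure of (2).
\end{proof}

The obstructions can be gathered into one. Given a Borel automorphism $T$ that is an $E$-map and a Borel measure $\xi$ on $X$, define $T \cdot \xi$ by $(T \cdot \xi)(T(B)) = \int_B \rho(T(x),x) \, d\xi(x)$. The $\rho$-invariant measures are the fixed points of this action. We call a random finite Borel measure $\xi$ \emph{$\rho$-invariant in law} if, for every such $T$, the measure $T \cdot \xi$ is almost surely finite and has the same distribution as $\xi$.

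\begin{theorem} \label{random}
For every Borel cocycle $\rho \colon E \to (0,\infty)$, precisely one of the following is true:
\begin{enumerate}
\item Some finite quotient of $\rho$ has an injective Borel compression.
\item Some almost surely non-zero random finite Borel measure on $X$ is $\rho$-invariant in law.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (1) fails, and take a measure $\mu$ from Theorem \ref{intro:injective}. If $\mu$ is $\rho$-invariant, put $\xi = \mu$. If it is $\rho^s$-invariant with $0 < s < 1$, put $m = \mu \times e^{-su} du$. If it is invariant for a truncation with potential $f$, let $m$ be the image of $\mu/\min(f,1)$ under $x \mapsto (x,\log f(x))$. In the last two cases, $m$ is non-zero and $\tE$-invariant, and $\int \min(e^u,1) \, dm < \infty$.

We now use the Poisson construction of completely random measures (see \cite{Kin}). Let $\Pi$ be a Poisson process with intensity $m$, and put $\xi = \sum_{(x,u) \in \Pi} e^u \delta_x$. The integrability condition makes $\xi$ almost surely finite. Passing to $T \cdot \xi$ amounts to moving $\Pi$ by the $m$-preserving map $(x,u) \mapsto (T(x), u + \log \rho(T(x),x))$. Conditioning on $\xi \neq 0$ therefore gives (2).

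Conversely, suppose that (1) holds and $\xi$ is $\rho$-invariant in law. We show that $\xi = 0$ almost surely, treating the two sets in (F4) separately. If $\rho(T(x),x) > 1$ everywhere, then $(T \cdot \xi)(X) > \xi(X)$ unless $\xi = 0$. These finite random variables have the same distribution, so $\xi = 0$ almost surely.

If instead $X$ is small, split it into Borel transversals $A_n$ of a smooth Borel subequivalence relation with $\rho$-infinite classes. Let $T_n \colon A_0 \to A_n$ be the associated bijections, and put $w_n(x) = \rho(T_n(x),x)$, so that $\sum_n w_n = \infty$ on $A_0$. Define measures $\xi_n$ on $A_0$ by $w_n \xi_n = (T_n^{-1})_*(\xi \res A_n)$. Using the automorphisms that permute the sets $A_n$, we see that $(\xi_n)$ is an exchangeable sequence of almost surely finite measures. By de Finetti's theorem, we can condition so as to make them independent and identically distributed. If $\xi_0 \neq 0$ with positive probability, then
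\[
\sum_n \mathbb{E} \min\Bigl(1, \int w_n \, d\xi_n\Bigr) = \mathbb{E} \sum_n \min\Bigl(1, \int w_n \, d\xi_0\Bigr) = \infty.
\]
Independence then makes $\xi(X) = \sum_n \int w_n \, d\xi_n$ almost surely infinite, which is impossible. So every $\xi_n$ vanishes almost surely.
\end{proof}

\section{Examples} \label{examples}

Let $E_0$ be the relation of eventual agreement on $2^\N$. Our first example shows that every exponent in Theorem \ref{intro:injective} is needed.

\begin{proposition}
Suppose that $0 < s \le 1$. Then there is a Borel cocycle $\rho$ such that $\rho^s$ has an invariant Borel probability measure, but no other power and no truncation of $\rho$ does.
\end{proposition}

\begin{proof}
Define $\rho(x,y) = 2^{\sum_n (x_n - y_n)}$ on $E_0$. Comparing cylinders of equal length shows that the only $\rho^t$-invariant Borel probability measure is the Bernoulli measure $\mu_t$ with parameter $2^t/(1+2^t)$. Restrict $\rho$ to the set of sequences in which the ones have density $2^s/(1+2^s)$. This excludes every $\mu_t$ with $t \neq s$.

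Suppose that $\nu$ is an invariant Borel probability measure for a truncation with potential $f$. Finite permutations of the coordinates preserve $f$, so they preserve $\nu$, and de Finetti's theorem gives $\nu = \mu_s$. By the Hewitt-Savage law, $f$ is almost everywhere constant. But flipping the first coordinate preserves $\mu_s$-null sets and multiplies $f$ by $2^{\pm 1}$.
\end{proof}

Our second example shows that the truncations are needed as well, and that the fibers in Theorem \ref{intro:finite} cannot be taken to have bounded size. That the quotient cannot be dropped from Theorem \ref{intro:finite} follows from \cite[Proposition 1.1]{Mil20}.

\begin{proposition}
There is a Borel coboundary $\rho$ on $E_0$ such that no power $\rho^s$ with $s > 0$ has an invariant Borel probability measure, and no finite quotient of $\rho$ has a bounded-to-one Borel compression.
\end{proposition}

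\begin{proof}
Let $\mu$ be the uniform product measure, which is the only $E_0$-invariant Borel probability measure. Let $B_j$ be the set of sequences whose first one is in position $j$. Starting from $j_1 = 0$, recursively put $v_n = \mu(B_{j_n})^{-n}$, choose $t_n$ with $2 + \sum_{i \le n} v_i \le (\log t_n)/n$, and choose $j_{n+1} > j_n$ with $2^{j_{n+1}} \ge t_n$. Let $f$ equal $v_n$ on $B_{j_n}$ and $1$ elsewhere, and put $\rho(x,y) = f(x)/f(y)$. Then $\int f^s \, d\mu = \infty$ for all $s > 0$, whereas
\begin{equation} \label{slow}
\int \min(f,t_n) \, d\mu \le (\log t_n)/n.
\end{equation}
If $s > 0$ and $\nu$ were a $\rho^s$-invariant Borel probability measure, then $f^{-s}\nu$ would be finite and $E_0$-invariant. It would thus be a positive multiple of $\mu$, making $f^s$ integrable.

Now suppose that $\phi$ is an at most $k$-to-one Borel compression of a finite quotient $\rho/F$. Identify $2^\N/F$ with a Borel transversal $A$ of $F$, and for $x \in A$ put
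\[
g(x) = \sum_{y \in [x]_F} f(y) \quad \text{and} \quad \delta(x) = g(x) - \sum_{y \in \phi^{-1}(x)} g(y).
\]
Then $\delta \ge 0$, so $g \le g \circ \phi$. The set $\{\delta > 0\}$ is $E_0$-complete, and hence $\mu$-positive. For every $t > 0$, mass transport gives
\[
\int_{\{g \le t\}} \delta \, d\mu = \int_{\{g \le t < g \circ \phi\}} g \, d\mu \le k t \, \mu(\{g > t\}).
\]
So there are $c, a > 0$ such that $\mu(\{g > t\}) \ge c/t$ for all $t \ge a$. Integrating this bound, and using the subadditivity of $\min(\cdot,t)$, we get
\[
c \log(t/a) \le \int_A \min(g,t) \, d\mu \le \int \min(f,t) \, d\mu
\]
for all $t \ge a$. This contradicts \eqref{slow} for large $n$.
\end{proof}

\end{document}
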